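# VIRTUAL ANNIHILATION IN THE SPECTROSCOPY OF FULLY-HEAVY TETRAQUARKS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin structure of the ground and excited fully-heavy tetraquarks is derived with the virtual annihilation of a quark-antiquark pair into one gluon included. This interaction is of the same order as the spin-spin force. It is absent in mesons and baryons, so it cannot be absorbed into fitted parameters. For color antitriplet axialvector diquarks it multiplies the first-order spin-spin splittings by $1+3r/4$, for any potential and any radial or orbital excitation. Here $r$ is the ratio of the annihilation and exchange couplings, equal to one at tree level. For arbitrary color mixing and $r\ge4/9$, the levels are proved to be ordered by total spin. Corrections to the 1S–3S spectra are given, and the predicted partners of X(6600) move by up to 76 MeV. The leading contribution to the di-charmonium scattering lengths is independent of the wave functions and is about twice the errors quoted in a recent lattice calculation.

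## 1. Introduction

The spin splittings of ordinary mesons and baryons are described well by gluon exchange between their constituents [1]. The same force is commonly carried over to exotic hadrons. Tetraquarks made only of $c$ and $b$ quarks give the cleanest test of this procedure, since all their constituents move slowly.

LHCb discovered X(6900) in the di-$J/\psi$ spectrum [2]. ATLAS confirmed it and reported a lower structure at $6410\pm80$ MeV [3]. CMS has since established the family X(6600), X(6900), X(7100), with $J^{PC}=2^{++}$ favored and the lowest member at 6593 MeV [4]. The positions of the spin partners are now the natural test of the theory.

Faustov, Galkin and Savchenko calculated the 1S, 1P, 2S, 1D, 2P and 3S masses in a relativistic diquark-antidiquark model [5]. Other predictions come from four-body calculations [6,7] and from chromomagnetic mass relations [8]. In these works the spin forces arise from gluon exchange in the $t$-channel. However, a quark and an antiquark of the same flavor also interact through a gluon in the $s$-channel, if they form a color octet. Lattice studies of di-charmonium scattering omit the corresponding rectangular diagram [9,10], although Ref. [9] notes that it is of order $\alpha_s$.

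The annihilation potential itself is well known. It was found for positronium by Pirenne [11], and its QCD form is a standard NRQCD operator [12]. It was applied to light multiquarks in Refs. [13] and to X(3872) by Høgaasen, Richard and Sorba [14]. For light quarks its strength is uncertain, whereas for heavy quarks the gluon virtuality $4m^2$ makes it perturbative. To our knowledge its consequences for the fully-heavy spectrum have not been worked out. We derive them here in a form that applies to diquark, chromomagnetic and four-body models alike.

Section 2 sets up the interaction, and Sec. 3 gives the relations that hold for any potential. Masses are presented in Sec. 4. Thresholds and scattering lengths are treated in Sec. 5. Section 6 compares the results with other predictions, and Sec. 7 contains the conclusions.

## 2. Model description of fully-heavy tetraquarks

We label the quarks by 1, 2 and the antiquarks by 3, 4. Unless stated otherwise they have the same flavor and mass $m$.

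Let $|a\rangle$ be the color state with singlet pairs (13), (24), and $|b\rangle$ the state with singlet pairs (14), (23). Their overlap is $\langle a|b\rangle=1/3$. The diquark color states are

$$|\bar33\rangle=\tfrac{\sqrt3}{2}\big(|a\rangle-|b\rangle\big),\qquad |6\bar6\rangle=\sqrt{\tfrac38}\,\big(|a\rangle+|b\rangle\big).\tag{1}$$

The singlet projectors of the pairs are $P_1^{13}=P_1^{24}=|a\rangle\langle a|$ and $P_1^{14}=P_1^{23}=|b\rangle\langle b|$. In the basis (1) they and the octet projectors read

$$P_1^{ij}=\frac13\begin{pmatrix}1&\pm\sqrt2\\ \pm\sqrt2&2\end{pmatrix},\qquad P_8^{ij}=1-P_1^{ij},\tag{2}$$

with the upper sign for (13) and (24).

Gluon exchange gives the contact spin-spin potential [1]

$$V^{\rm SS}_{ij}=-\frac{8\pi\alpha_s}{3m^2}\,(T_i\cdot T_j)\,\mathbf S_i\mathbf S_j\,\delta^3(\mathbf r_{ij}).\tag{3}$$

For a quark-antiquark pair, $T_i\cdot T_j=-\frac43P_1+\frac16P_8$.

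To obtain the $s$-channel term we eliminate the gluon field, which gives $\mathcal L=\frac{g^2}{2q^2}J^{c\mu}J^c_\mu$. For a pair annihilating at rest $q^2=4m^2$, the time component of the current vanishes, and $\mathbf J^c=\chi^\dagger\boldsymbol\sigma T^c\psi+{\rm h.c.}$ The Hamiltonian density is therefore

$$\mathcal H=\frac{\pi\alpha_a}{m^2}\,(\psi^\dagger\boldsymbol\sigma T^c\chi)\cdot(\chi^\dagger\boldsymbol\sigma T^c\psi),\tag{4}$$

where $\alpha_a$ is the coupling at the scale $2m$. This agrees with Ref. [12].

The matrices $\sigma^k/\sqrt2$ are orthonormal spin-triplet states of the pair, and $\sqrt2\,T^c$ are orthonormal color-octet states. The two normalization factors cancel, and we get

$$V^{\rm ann}_{ij}=\frac{\pi\alpha_a}{m^2}\,P_8^{ij}\Big(\frac34+\mathbf S_i\mathbf S_j\Big)\delta^3(\mathbf r_{ij}).\tag{5}$$

This operator is nonnegative. It vanishes for a color-singlet meson and has no counterpart in a baryon.

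We write $r=\alpha_a/\alpha_s$, where $\alpha_s$ is the coupling in Eq. (3). At tree level $r=1$. The running coupling of Ref. [5] is evaluated at the diquark mass, which is close to $2m$, so $r\approx1$ in that model too. In a model with a fitted $\alpha_s\approx0.5$, the physical value $\alpha_a\approx0.25$ gives $r\approx1/2$. We keep $r$ explicit.

The full Hamiltonian consists of Eqs. (3) and (5) and an arbitrary spin-independent part $H_0$, which may mix the two color states. When the contact terms are treated beyond first order, $\delta^3$ is replaced in both of them by the same bounded nonnegative function.

The spin-orbit and tensor terms are left out of the general statements. At first order they are traceless in each block of fixed $L$ and total spin $S$. They therefore do not change the $(2J+1)$-weighted centroids of the diagonal matrix elements.

## 3. Diquark-antidiquark model with annihilation

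### 3.1. Arbitrary color mixing

Consider states in which both pairs (12) and (34) have spin one. All $cc\bar c\bar c$ and $bb\bar b\bar b$ states of Ref. [5], and all states with $S=2$, are of this kind. By the Pauli principle their space-color wave function $\psi$ is antisymmetric in each pair.

Within this spin space each quark carries half of the spin of its pair. Hence, for all four quark-antiquark pairs,

$$\mathbf S_i\mathbf S_j\to\frac{x_S}{4},\qquad x_S=\frac{S(S+1)}2-2=-2,\,-1,\,1\quad(S=0,1,2).\tag{6}$$

We introduce the nonnegative contact operators

$$G_{1,8}=\frac{\pi\alpha_s}{m^2}\sum_{i=1,2}\ \sum_{j=3,4}P^{ij}_{1,8}\,\delta^3(\mathbf r_{ij}).\tag{7}$$

Inserting Eq. (6) into Eqs. (3) and (5) gives

$$H_S=H'+\frac{3r}4G_8+x_SK,\qquad K=\frac89G_1+\frac{9r-4}{36}G_8 .\tag{8}$$

Here $H'$ is $H_0$ plus the spin-spin terms inside the pairs (12) and (34), and it does not depend on $S$.

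Let $g_{1,8}=\langle G_{1,8}\rangle$ in a normalized eigenstate of $H_0$. At first order the annihilation shifts are

$$(\delta M_0,\ \delta M_1,\ \delta M_2)=r\,g_8\left(\tfrac14,\ \tfrac12,\ 1\right).\tag{9}$$

The splitting $D=M_2-M_0=3\langle K\rangle$ changes from its value $D_0$ at $r=0$ according to

$$D_0=\frac{8g_1-g_8}{3},\qquad D=D_0+\frac{3r}{4}\,g_8 .\tag{10}$$

Without annihilation the octet enters $K$ with a negative sign, and a multiplet with $g_8>8g_1$ is inverted. For $r\ge4/9$ the operator $K$ is nonnegative, which fixes the ordering beyond perturbation theory.

Indeed, let $E_n(S)$ be the $n$-th min-max level of $H_S$ on any space of functions $\psi$ common to all $S$. This may be a sector with given $L^P$, a finite variational basis or a finite box. Since $x_0<x_1<x_2$ and $K\ge0$, we have $H_{S=0}\le H_{S=1}\le H_{S=2}$. The min-max principle gives

$$E_n(0)\le E_n(1)\le E_n(2)\qquad\text{for all } n,\quad r\ge\tfrac49 .\tag{11}$$

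Admitting spin-zero pairs enlarges the $S=0$ and $S=1$ spaces, which can only lower their levels, and leaves the $S=2$ space unchanged. Thus $E_n(0),E_n(1)\le E_n(2)$ also holds in the unrestricted four-body problem, for every potential and every color mixing.

### 3.2. Color antitriplet diquarks

Now let the color state be $|\bar33\rangle$, with no restriction on the size or internal motion of the diquarks. Equation (2) gives $G_8=2G_1$. With $U=G_8/3$, Eq. (8) becomes

$$H_S=H'+x'_S\,U,\qquad x'_S=x_S+\frac{3r}{4}(3+x_S).\tag{12}$$

The whole effect of annihilation is thus the replacement $x_S\to x'_S$. For $r=1$,

$$(-2,\ -1,\ 1)\ \longrightarrow\ \left(-\tfrac54,\ \tfrac12,\ 4\right).\tag{13}$$

For pointlike diquarks $U=\frac{8\pi\alpha_s}{9m^2}\delta^3(\mathbf r)$. This is the unsmeared spin-spin coefficient of the diquark-antidiquark potential of Ref. [5] at diquark mass $2m$.

In Eq. (10) we now have $D_0=g_8$, so the unknown contact density drops out:

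$$\boxed{\ (\delta M_0,\delta M_1,\delta M_2)=rD_0\left(\tfrac14,\tfrac12,1\right),\qquad D=\Big(1+\frac{3r}4\Big)D_0 .\ }\tag{14}$$

This first-order relation holds for every potential and every radial or orbital excitation. At $r=1$ the $S=2$ level rises by the entire previously calculated splitting, and the splitting grows by the factor $7/4$. The factor is the same as in positronium, because the octet probability $2/3$ divided by the exchange coefficient $8/9$ equals $3/4$. For mixed color states Eq. (10) should be used instead.

For the lowest state in each sector we can go beyond first order. The lowest eigenvalue $M(x)$ of $H'+xU$ is an infimum of nondecreasing linear functions of $x$, so it is concave and nondecreasing. A calculation without annihilation supplies its values $M_0,M_1,M_2$ at $x=-2,-1,1$. A concave function lies above a chord and below the continuation of that chord. The masses $M'_S$ with annihilation at $r=1$ therefore satisfy

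$$\begin{aligned}
M_0+\tfrac34(M_1-M_0)&\le M'_0\le M_1-\tfrac18(M_2-M_1),\\
M_1+\tfrac34(M_2-M_1)&\le M'_1\le M_2,\\
M_2&\le M'_2\le M_2+\tfrac32(M_2-M_1).
\end{aligned}\tag{15}$$

### 3.3. The $cb\bar c\bar b$ tetraquark

Here only the $c\bar c$ and $b\bar b$ pairs annihilate. For $\bar33$ color, Eq. (5) raises the energy by

$$\eta_Q=\frac{2\pi\alpha_a}{3m_Q^2}\,\langle\delta^3(\mathbf r_{Q\bar Q})\rangle,\qquad Q=c,b,\tag{16}$$

whenever the pair $Q\bar Q$ has spin one. We set $\eta_\pm=\eta_c\pm\eta_b$ and take a common S-wave spatial function.

Let $A$ and $S$ denote axialvector and scalar diquarks. In the basis $|s_{c\bar c},s_{b\bar b}\rangle$ the standard spin recoupling [15] is as follows:

- The $2^{++}$ state and the $1^{++}$ combination of $A\bar S$ and $S\bar A$ are $|1,1\rangle$.
- The two $1^{+-}$ states are $(|1,0\rangle\pm|0,1\rangle)/\sqrt2$.
- The scalars are $A\bar A=\frac{\sqrt3}2|0,0\rangle-\frac12|1,1\rangle$ and $S\bar S=\frac12|0,0\rangle+\frac{\sqrt3}2|1,1\rangle$.

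The terms to be added to the mass matrices are then

$$2^{++},1^{++}:\ \eta_+,\qquad
1^{+-}:\ \frac12\begin{pmatrix}\eta_+&\eta_-\\ \eta_-&\eta_+\end{pmatrix},\qquad
0^{++}:\ \frac{\eta_+}4\begin{pmatrix}1&-\sqrt3\\-\sqrt3&3\end{pmatrix}.\tag{17}$$

The $1^{++}$ and $1^{+-}$ states built from $A\bar S$ and $S\bar A$ are degenerate in Ref. [5]. Annihilation separates their diagonal masses by $\eta_+/2$.

## 4. Masses of fully-heavy tetraquarks

### 4.1. Ground and excited states in the diquark picture

Let $c_0,c_1,c_2$ be the $(2J+1)$-weighted centroids of the $S=0,1,2$ masses of a multiplet in Ref. [5]. We evaluate Eq. (13) by linear interpolation and extrapolation in $x$:

$$\delta M_0=\tfrac34(c_1-c_0),\qquad \delta M_1=\tfrac34(c_2-c_1),\qquad \delta M_2=\tfrac32(c_2-c_1).\tag{18}$$

This coincides with Eq. (14) when the centroids obey the first-order interval rule. No new parameter enters. The results are given in Table 1.

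**Table 1.** Annihilation shifts for $r=1$, in MeV. Each triple refers to $S=0,1,2$, and the shift applies to all $J$ with that $S$.

| State | $cc\bar c\bar c$ centroids from [5] | $cc\bar c\bar c$ shifts | $bb\bar b\bar b$ shifts |
|---|---|---|---|
| 1S | 6190, 6271, 6367 | 61, 72, 144 | 4, 8, 17 |
| 1P | 6631, 6638.9, 6652.9 | 6, 10, 21 | 1, 3, 5 |
| 2S | 6782, 6816, 6868 | 26, 39, 78 | 2, 4, 8 |
| 1D | 6921, 6923.4, 6927.8 | 2, 3, 7 | 1, 0, 1 |
| 2P | 7091, 7098.6, 7112.5 | 6, 10, 21 | 1, 1, 3 |
| 3S | 7259, 7287, 7333 | 21, 35, 69 | 2, 3, 6 |

The 1S $cc\bar c\bar c$ masses become 6251, 6343 and 6511 MeV. The first two are the lower ends of the intervals (15), and the third is the upper end.

These entries are estimates, since the quasipotential of Ref. [5] depends on energy and its smearing is approximate. They also inherit the size of its spin splittings, which for the charmed S-wave states is larger than in four-body calculations.

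### 4.2. Ground states with color sextet mixing

A symmetric S-wave spatial function admits a second scalar, with $6\bar6$ color and spin-zero pairs. We use the chromomagnetic couplings of Ref. [8], defined by

$$6C_{c\bar c}=\frac{\pi\alpha_s}{m^2}\langle\delta^3(\mathbf r_{13})\rangle,\qquad 6C_{cc}=\frac{\pi\alpha_s}{m^2}\langle\delta^3(\mathbf r_{12})\rangle .$$

The interaction inside the pairs contributes $\frac{16}3C_{cc}$ for $\bar33$ and $8C_{cc}$ for $6\bar6$. The remaining $\bar33$ elements follow from Eq. (12) with $\langle U\rangle=\frac{16}3C_{c\bar c}$.

In the sextet scalar each of the four quark-antiquark pairs is an octet with probability $1/3$ and a spin triplet with probability $3/4$. Its annihilation energy is thus $6rC_{c\bar c}$.

Only the structure $P_1^{ij}\,\mathbf S_i\mathbf S_j$ connects the two scalars. In Eqs. (3) and (5) its coefficient is $\frac{32}9+\frac49-r=4-r$, in units of $6C_{c\bar c}$. Its color and spin matrix elements have moduli $\sqrt2/3$ and $\sqrt3/4$. Both change sign between (13), (24) and (14), (23), so the four pairs add.

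Measuring masses from the spin-independent value, we obtain

$$M(1^{+-})=\tfrac{16}3C_{cc}+\big(8r-\tfrac{16}3\big)C_{c\bar c},\qquad
M(2^{++})=\tfrac{16}3C_{cc}+\big(16r+\tfrac{16}3\big)C_{c\bar c},\tag{19}$$

$$M(0^{++})=\begin{pmatrix}\frac{16}3C_{cc}+\big(4r-\frac{32}3\big)C_{c\bar c}&2\sqrt6\,(4-r)\,C_{c\bar c}\\[3pt] 2\sqrt6\,(4-r)\,C_{c\bar c}&8C_{cc}+6rC_{c\bar c}\end{pmatrix}.\tag{20}$$

At $r=0$ these expressions reproduce the formulas of Ref. [8].

Taking the trace of Eq. (20) gives a relation for the two scalar eigenvalues:

$$M(0^{++})+M(0^{++\prime})-2M(1^{+-})=\tfrac83C_{cc}-6rC_{c\bar c}.\tag{21}$$

Without annihilation the left-hand side is positive for any positive couplings. For $C_{cc}=C_{c\bar c}$ it becomes negative when $r>4/9$. Within this model its sign is a direct experimental test.

## 5. Threshold analysis

The operator (5) is nonnegative and does not act on isolated quarkonia. It therefore cannot lower any tetraquark level, and it leaves every two-meson threshold unchanged. The shifts of Table 1 add directly to the energy released in the fall-apart decays:

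- The $0^{++}$ candidate for X(6200) in Ref. [5] moves from 4 MeV below the di-$J/\psi$ threshold to about 57 MeV above it.
- The 1P states with $S=2$ and $J^{PC}=1^{--},2^{--}$ move to about 6656 and 6669 MeV, above the $J/\psi\,\chi_{c2}$ threshold at 6653 MeV.
- The 1D fully-bottom states hardly move. The $3^{+-}$ and $4^{++}$ states are nevertheless not below all thresholds, as was stated in Ref. [5], since they can decay in a D-wave to $\eta_b\Upsilon$ and $\Upsilon\Upsilon$.

Annihilation also acts between two quarkonia, because the quark of one and the antiquark of the other can form an octet. Take the S-wave two-meson state

$$\Phi=\varphi(\mathbf r_{13})\,\varphi(\mathbf r_{24})\,\chi(\mathbf R)\,|a\rangle\,|{\rm spin}\rangle ,\tag{22}$$

symmetric under the exchange of the mesons. Its antisymmetrized form is $(1-\mathcal P_{12})\Phi/\sqrt2$, where $\mathcal P_{12}$ exchanges the quarks.

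Only the pairs (14) and (23) contribute to $V^{\rm ann}\Phi$, since $P_8^{13}|a\rangle=P_8^{24}|a\rangle=0$. The exchanged state has color $|b\rangle$, which is annihilated by $P_8^{14}$ and $P_8^{23}$. The exchange matrix element therefore vanishes identically.

In the direct term $\langle a|P_8^{14}|a\rangle=8/9$. It gives the local potential

$$W(\mathbf R)=\frac{8\pi\alpha_a}{9m^2}\,n\,f(\mathbf R),\qquad n=\frac32+\mathbf S_1\mathbf S_4+\mathbf S_2\mathbf S_3,\tag{23}$$

$$f(\mathbf R)=\int d^3r\,d^3r'\,|\varphi(\mathbf r)|^2|\varphi(\mathbf r')|^2\,\delta^3\Big(\mathbf R+\frac{\mathbf r+\mathbf r'}2\Big).\tag{24}$$

The integral of $f$ equals one for any $\varphi$, and the reduced mass of the two mesons is $m$. We use the convention of Ref. [9], in which a repulsive scattering length is negative. The Born contribution is then

$$\boxed{\ \delta a=-\frac{m}{2\pi}\int W\,d^3R=-\frac{4\alpha_a}{9m}\,\langle n\rangle .\ }\tag{25}$$

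For two spin singlets the spins in different mesons are uncorrelated, so $\langle n\rangle=3/2$. For two spin triplets $\langle\mathbf S_1\mathbf S_4\rangle=\langle\mathbf S_2\mathbf S_3\rangle=x_S/4$, which gives $\langle n\rangle=2$ for $S=2$ and $1/2$ for $S=0$. The symmetric $\eta_cJ/\psi$ state has spin-one pairs (12) and (34), so Eq. (6) gives $\langle n\rangle=1$.

**Table 2.** Diagonal annihilation contributions to the S-wave scattering lengths, in fm, for $\alpha_a=0.25$ and $m=1.55$ GeV.

| Channel | $\langle n\rangle$ | $\delta a$ | Lattice, without annihilation [9] |
|---|---|---|---|
| $\eta_c\eta_c$, $0^{++}$ | 3/2 | −0.021 | −0.104(9) |
| $\eta_cJ/\psi$, $1^{+-}$ | 1 | −0.014 | – |
| $J/\psi J/\psi$, $0^{++}$ | 1/2 | −0.007 | – |
| $J/\psi J/\psi$, $2^{++}$ | 2 | −0.028 | −0.165(16) |

Equation (25) is the leading term. It neglects the distortion of the two-meson wave by the other forces, as well as relativistic and radiative corrections.

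## 6. Theoretical predictions

Anwar and Burns [8] predicted the partners of X(6600) by fixing $M(2^{++})=6593$ MeV and taking $C_{cc}=C_{c\bar c}=5$ MeV. Table 3 repeats this calculation with Eqs. (19) and (20). The diquark-model scalar is the upper diagonal element of Eq. (20).

**Table 3.** Partners of X(6600), in MeV. The column $r=0$ is the prediction of Ref. [8].

| State | $r=0$ | $r=1/2$ | $r=1$ |
|---|---|---|---|
| $0^{++}$, quark model | 6443(19) | 6426 | 6408 |
| $0^{++}$, diquark model | 6513(16) | 6483 | 6453 |
| $1^{+-}$ | 6540(16) | 6520 | 6500 |
| $2^{++}$, input | 6593 | 6593 | 6593 |
| $0^{++\prime}$, quark model | 6650(19) | 6612 | 6574 |

We note the following points of comparison.

- At $r=1$ the partners move by 35–76 MeV, which is two to four times the quoted uncertainties.
- Ref. [8] finds that the upper scalar always lies above the tensor. With annihilation this need not hold. For equal couplings the two levels cross when $(16+12r)(\frac83+10r)=24(4-r)^2$, that is, at $r=\frac23(\sqrt{17}-3)\approx0.75$.
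- The ATLAS value $6410\pm80$ MeV was used in Ref. [8] to favor the quark model over the diquark model. With annihilation both models agree with it within one standard deviation.
- The 1S tensor level of Ref. [5] moves toward X(6600). Its 2S level moves above X(6900), and its 3S level moves further from X(7100). Annihilation thus does not by itself reconcile that spectrum with the three CMS states.
- The four-body calculation of Ref. [7] finds a mostly antitriplet multiplet at 6979, 6995 and 7013 MeV. If its color mixing and widths are neglected, Eq. (14) raises the tensor member by about $34r$ MeV.
- The contributions in Table 2 are 17–20% of the lattice scattering lengths and about twice their quoted errors. The rectangular diagram should therefore be included at the present lattice precision.

## 7. Conclusions

We included one-gluon virtual annihilation in the spectroscopy of fully-heavy tetraquarks, which completes their tree-level spin-dependent interaction.

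For color antitriplet axialvector diquarks its effect is exactly the substitution (12). At first order this multiplies the spin-spin splitting of every ground and excited multiplet by $1+3r/4$, or $7/4$ at tree level. Beyond first order it gives the bounds (15). For arbitrary color mixing and $r\ge4/9$ it leads to the level ordering (11). We also obtained the mass matrices (17) and (20) and the contribution (25) to the scattering lengths.

The operator relations are independent of the potential. The numerical masses are not, since they are corrections to published calculations, and $r$ is subject to radiative corrections that we have not computed. Our results also do not decide which of the compact levels survive as resonances in the two-meson continuum.

A search for the $1^{+-}$ partner of X(6600) in the $\eta_cJ/\psi$ channel, together with measurements of the two scalars, would test Eq. (21) and determine the strength of the annihilation force.
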